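# Efficient estimation of the signal strength in the spiked Wigner model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The strength of a rank-one signal in a noisy symmetric matrix is usually estimated from the largest eigenvalue. We determine the smallest achievable asymptotic variance when the entries of the signal are drawn from an unknown distribution with bounded support. We first prove local asymptotic normality and compute the Fisher information in closed form. This yields a semi-parametric efficiency bound, which we attain by de-biasing a posterior mean. The eigenvalue estimator is strictly inefficient, by an explicit amount. We also obtain and attain the bound when the distribution is known up to scale. For each shape of the distribution, the regularity condition we use holds at all but countably many signal strengths above the information-theoretic threshold.

## 1. Introduction

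Spiked random matrices are the standard test case for principal component analysis in high dimensions. In the simplest version, one observes the symmetric $n\times n$ matrix

$$M=\frac1n x^0(x^0)^T+W. \tag{1}$$

The entries $W_{ij}$, $i\le j$, are independent $\mathcal N(0,(1+\delta_{ij})/n)$ variables. The coordinates of $x^0$ are drawn independently from a distribution $P$, and independently of $W$. The parameter of interest is the signal strength

$$\theta=\theta(P)=\int x^2\,dP(x).$$

For $\theta>1$, the largest eigenvalue $\lambda_1$ of $M$ converges to $\theta+1/\theta$. Conditionally on $x^0$, it is asymptotically normal with variance $2(1-\theta^{-2})/n$ (Capitaine, Donati-Martin and Féral, 2009). Solving $\lambda_1=\hat\theta+1/\hat\theta$ therefore gives a $\sqrt n$-consistent estimator with asymptotic variance

$$\sigma^2_{\rm PCA}=\operatorname{var}_P(x^2)+\frac{2\theta^2}{\theta^2-1}. \tag{2}$$

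If $P$ is a centred Gaussian distribution, the model is rotation invariant and the eigenvectors carry no information about $\theta$. For other distributions, the leading eigenvector is known to be a suboptimal estimator of $x^0$. This suggests asking whether (2) can also be improved, by how much, and whether an improvement requires knowledge of $P$.

These are questions of semi-parametric efficiency, with $P$ as a nuisance parameter. The theory for independent observations does not answer them. The likelihood is an $n$-dimensional integral which does not factorize, and the latent coordinates cannot in general be estimated consistently.

## 2. Our contributions

Let $q=q(P)$ be the limiting overlap between the signal and a draw from the posterior. It is defined through a scalar optimization problem in Section 6.

We first show that model (1) is locally asymptotically normal under perturbations of $P$. Its information is that of $n$ independent observations $qx+\sqrt q\,z$, with $x\sim P$ and $z$ standard normal, plus an explicit term of rank one.

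We then show that, at distributions with infinite support, the efficiency bound for $\theta$ with $P$ unknown is

$$\boxed{\ \sigma^2(P)=\operatorname{var}_P(x^2)+2+\frac{2\,[1-(\theta-q)^2]}{q^2}.\ } \tag{3}$$

We construct an estimator that attains (3) locally uniformly in $P$. It adds an explicit correction to the posterior mean of $|x^0|^2/n$ under an estimated prior. The correction removes the limiting bias exactly, so the prior may be estimated arbitrarily slowly.

The bound (3) is strictly smaller than (2) whenever $\theta>1$. It also applies when $\theta\le1$ and $q>0$, where the largest eigenvalue stays at the edge of the noise spectrum.

## 3. Relation to prior work

For rotation invariant spiked models, the likelihood ratio was studied below the spectral threshold by Onatski, Moreira and Hallin (2013). Above the threshold, Dharmawansa, Johnstone and Onatski (2014) proved local asymptotic normality of the spectrum of spiked $F$-ratios. These results concern the eigenvalues alone.

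For signals with independent coordinates, the limits of detection were studied by Perry, Wein, Bandeira and Moitra (2018) and El Alaoui, Krzakala and Jordan (2020). The limits of recovery were found by Barbier et al. (2016) and Lelarge and Miolane (2019). Consistent estimators of the signal strength or of the prior appear in Montanari and Venkataramanan (2021), Zhong, Su and Fan (2022) and, for two-view models, Du, Hu and Lepsveridze (2026). Camilli, Contucci and Mingione (2022) study the free energy under a misspecified prior. We are not aware of an earlier attainable efficiency bound for (1) with non-Gaussian $P$, even when $P$ is known up to scale.

Our proofs use several existing techniques. The restricted likelihood bound in Lemma 2 is the Guerra interpolation argument of El Alaoui and Krzakala (2018). The cavity interpolation and the decomposition of overlaps in Section 11 follow Talagrand (2011, Chapter 1). El Alaoui, Krzakala and Jordan (2017) used these tools to prove overlap concentration under the true prior, and the two eigenvalues in (13) already occur in their work. We need a joint central limit theorem that allows a misspecified prior and includes quadratic forms in $W$. The general problem of passing from complete to incomplete data was considered by Le Cam and Yang (1988).

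## 4. Organization of the paper

Section 6 introduces the scalar model and the regularity condition. Section 7 states local asymptotic normality. Section 8 contains the estimator and the matching lower and upper bounds, and Section 9 concludes. The proofs are in the supplement, Sections 10–13.

## 5. Notation

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm and $\rightsquigarrow$ for convergence in distribution. The variable $z$ is standard normal and independent of the signal. The law of $M$ in (1) is $\mathbb P_P$.

All distributions of signal coordinates are supported in a fixed interval $[-K,K]$, with $K$ arbitrary. Their convergence is weak convergence, metrized by the Wasserstein distance $W_1$. The reflection of $P$ about zero is $P^-$. Since $\mathbb P_P=\mathbb P_{P^-}$, we also use

$$d(P,Q)=\min\{W_1(P,Q),W_1(P,Q^-)\}.$$

For a working prior $Q$, the likelihood relative to pure noise is

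$$Z_n(Q)=\int e^{H(x)}\,dQ^{\otimes n}(x),\qquad H(x)=\frac12x^TMx-\frac{|x|^4}{4n}.$$

The corresponding posterior is proportional to $e^HdQ^{\otimes n}$. Independent draws $x^1,x^2,\dots$ from it are called *replicas*, and $\langle\cdot\rangle_Q$ denotes the average over them. The overlaps are $R_{ab}=x^a\cdot x^b/n$ for $a,b\ge0$.

## 6. The scalar model

For $\gamma\ge0$, let $h=\gamma x+\sqrt\gamma\,z$ with $x\sim P$. Put $f=\mathbb E(x\mid h)$, $V=\operatorname{var}(x\mid h)$ and

$$\Psi_P(\gamma)=\mathbb E\log\int e^{hy-\gamma y^2/2}\,dP(y)-\frac{\gamma^2}4 .$$

The standard identities for a Gaussian channel (Guo, Wu, Shamai and Verdú, 2011) give

$$\Psi_P'(\gamma)=\tfrac12(\mathbb Ef^2-\gamma),\qquad \frac{d}{d\gamma}\mathbb Ef^2=\mathbb EV^2. \tag{4}$$

We use the following condition.

**(A1)** The function $\Psi_P$ has a unique maximizer $q$ on $[0,\infty)$, and $q>0$ and $\Psi_P''(q)<0$.

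Unless stated otherwise, $h$, $f$ and $V$ now refer to $\gamma=q$. By (4),

$$\mathbb Ef^2=q,\qquad v:=\mathbb EV=\theta-q,\qquad \alpha:=\mathbb EV^2<1.$$

We also put $\beta=\mathbb Ef^2V$. The score of $h$ for a change in the scale of $P$ is

$$\ell_0(h)=\mathbb E[x(h-qx)\mid h]=hf-q(V+f^2).$$

If $p_h$ is the density of $h$, then $p_h'/p_h=f-h/q$ and $f'=V$. Hence $\ell_0=-q(fp_h)'/p_h$, and integration by parts gives

$$\mathbb E\ell_0^2=q^2\,\mathbb E\big[V^2+f^2(1/q-V)\big]=q^2(1+\alpha-\beta)<2q^2. \tag{5}$$

## 7. Local asymptotic normality

Let $g$ be continuous with $\int g\,dP=0$, and let $\tau\in\mathbb R$. For small $t$, let $P_t$ be the law of $e^{\tau t}u$, where $u$ has distribution $(1+tg)\,dP$. The score of this path in the scalar model, with $q$ held fixed, is

$$\ell(h)=\mathbb E[g(x)\mid h]+\tau\ell_0(h).$$

**Theorem 1.** *Suppose that (A1) holds, and that $g$ is even if $P$ is symmetric. Define*

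$$\Delta_n=\frac1{\sqrt n}\Big\langle\sum_{i=1}^ng(x_i)+\tau\,x^T\Big(M-\frac{xx^T}n\Big)x\Big\rangle_P .$$

*Then, under $\mathbb P_P$,*

$$\log\frac{d\mathbb P_{P_{1/\sqrt n}}}{d\mathbb P_P}=\Delta_n-\frac I2+o_P(1),\qquad \Delta_n\rightsquigarrow\mathcal N(0,I),$$

*where*

$$I=\mathbb E\ell^2+\frac{(\mathbb E\,\ell\ell_0)^2}{2q^2-\mathbb E\ell_0^2}. \tag{6}$$

The first term in (6) is the information in a Gaussian deconvolution problem. The second arises because a change in $P$ also changes the signal-to-noise ratio at which each coordinate is effectively observed.

## 8. The de-biased posterior mean

### 8.1. Methodology

For a working prior $Q$, define

$$\hat r=\langle R_{11}\rangle_Q,\qquad \hat q=\langle|R_{12}|\rangle_Q,$$

$$\hat s_1=\frac1n\Big\langle x^T\Big(M-\frac{xx^T}n\Big)x\Big\rangle_Q,\qquad
\hat s_2=\frac1n\Big\langle\Big|\Big(M-\frac{xx^T}n\Big)x\Big|^2-|x|^2\Big\rangle_Q .$$

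The statistic $\hat r$ is the posterior mean of $|x^0|^2/n$. It is in general inconsistent for $\theta$ when $Q\ne P$. The statistics $\hat s_1$ and $\hat s_2$ measure how far the residual matrix is from pure noise along $x$. We use them to remove the bias:

$$T(Q)=\hat r+\frac{\hat s_2+(2\hat q-\hat r)\hat s_1}{\hat q^2+\hat s_1}, \tag{7}$$

with an arbitrary value if the denominator vanishes. Note that $T(Q)=T(Q^-)$.

The model $\mathcal P$ is either the class of all distributions on $[-K,K]$ or the class of all symmetric ones. In the first case, local identifiability requires the following condition.

**(A2)** If $\mathcal P$ is the class of all distributions on $[-K,K]$, then $P\ne P^-$.

Let $\tilde P$ maximize $Z_n$ over $\mathcal P$. We discretize $\tilde P$ in the manner of Le Cam, with a random radius as in Călinescu, Karloff and Rabani (2005). Fix an ordered $\eta_n$-net of $(\mathcal P,d)$, and let $\zeta$ be uniform on $[1,2]$ and independent of $M$. Let $\hat Q$ be the first point of the net within distance $\zeta\eta_n$ of $\tilde P$. Our estimator is

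$$\hat\theta=T(\hat Q). \tag{8}$$

### 8.2. Main results for an unknown distribution

We begin with the lower bound. It uses the paths of Section 7 with $\tau=0$, where $g$ is even in the symmetric model. These paths stay in $\mathcal P$. An estimator $T_n$ is *regular* if, under $P_{t/\sqrt n}$, the variable $\sqrt n(T_n-\theta(P_{t/\sqrt n}))$ has a limit law that does not depend on $g$ or $t$.

**Theorem 2.** *Suppose that $P\in\mathcal P$ satisfies (A1) and (A2) and has infinite support. The limit law of every regular estimator is the convolution of $\mathcal N(0,\sigma^2(P))$ with another distribution. Moreover, for all estimators $T_n$ and every bounded, continuous loss $L$ that is even and non-decreasing on $[0,\infty)$,*

$$\sup_g\ \sup_{c>0}\ \liminf_{n\to\infty}\ \sup_{|t|\le c}\ \mathbb E_{P_{t/\sqrt n}}L\big(\sqrt n(T_n-\theta(P_{t/\sqrt n}))\big)\ \ge\ \mathbb EL(\sigma(P)z).$$

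The next theorem shows that this bound is attained.

**Theorem 3.** *There is a choice of nets with $\eta_n\to0$, depending only on $\mathcal P$, for which the following holds. Let $P\in\mathcal P$ satisfy (A1) and (A2), and let $P_n\in\mathcal P$ be any sequence converging to $P$. Then, under $\mathbb P_{P_n}$, the estimator (8) satisfies*

$$\sqrt n\,(\hat\theta-\theta(P_n))\rightsquigarrow\mathcal N(0,\sigma^2(P)).$$

**Corollary 1.** *If (A1) holds and $\theta>1$, then*

$$\sigma^2_{\rm PCA}-\sigma^2(P)=\frac{2(1-\theta v)^2}{(\theta^2-1)\,q^2}>0 .$$

The relative loss can be arbitrarily large. For a shape with non-zero mean, $q\ge(\int x\,dP)^2$. Thus $\sigma^2(P)$ stays bounded when the shape is rescaled so that $\theta\downarrow1$, while $\sigma^2_{\rm PCA}$ diverges.

### 8.3. Main results for a known shape

Suppose now that only the scale of $P$ is unknown. This covers, for example, Rademacher and sparse Rademacher signals with an unknown signal-to-noise ratio.

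**Theorem 4.** *Suppose that (A1) holds. Consider the family of laws of $e^tu$, where $u\sim P$ and $t$ ranges over a bounded open interval containing zero. The convolution and local minimax bounds for $\theta$ at $t=0$ hold with variance*

$$\sigma_0^2(P)=\frac{4\theta^2}{\mathbb E\ell_0^2}-\frac{2\theta^2}{q^2}=\frac{2\theta^2}{q^2}\cdot\frac{1-\alpha+\beta}{1+\alpha-\beta},$$

*and they are attained by a regular estimator.*

### 8.4. Discussion of the conditions

Condition (A1) is open under weak convergence. Indeed, all maximizers lie in $[0,K^2]$, and $\Psi_P$ and its first two derivatives are jointly continuous in $(P,\gamma)$.

It also excludes few signal strengths. Fix a shape, multiply the coordinates by $c$, and put $y=\gamma c^2$. Then $\Psi=\psi_0(y)-y^2/(4c^4)$, where $\psi_0$ does not depend on $c$. The maximum is convex in $c^{-4}$, and the maximizer is unique wherever this convex function is differentiable. A degenerate positive maximizer is a critical point of the non-constant analytic function $\psi_0'(y)/y$, and it determines $c$. Hence (A1) holds for all but countably many $c$ with $\max\Psi>0$.

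The condition $\max\Psi>0$ defines the information-theoretic threshold. Strictly below it, the model is contiguous to pure noise (El Alaoui, Krzakala and Jordan, 2020), and $\theta$ cannot be estimated consistently. We allow $\Psi_P$ to have other local maxima, so the results include the regime in which message passing algorithms are suboptimal.

## 9. Conclusions

We have found and attained the efficiency bound for the signal strength, both for an unknown distribution and for a known shape. In each case it equals the corresponding bound in the scalar model minus $2\theta^2/q^2$. The eigenvectors therefore contain first-order information about $\theta$, and this information can be used without knowing $P$.

Our results concern statistical efficiency only. We give no polynomial-time implementation of (8), and the rate at which its nets are refined is not explicit. We also do not treat unbounded signals, higher rank, or the exceptional strengths at which (A1) fails.

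# Supplement: proofs

We call a quantity *negligible* if it is at most $Ce^{-cn}$ for some constants $C,c>0$. We use the following theorem of Lelarge and Miolane (2019): for every $P$ with bounded support,

$$\frac1n\mathbb E_P\log Z_n(P)\longrightarrow\Phi(P):=\max_{\gamma\ge0}\Psi_P(\gamma). \tag{9}$$

Their model omits the diagonal of $M$, which changes $\mathbb E\log Z_n$ by at most $O(\sqrt n)$. By Gaussian concentration in $W$ and bounded differences in $x^0$, any fixed deviation of $n^{-1}\log Z_n(P)$ from $\Phi(P)$ has negligible probability.

## 10. Exponential bounds for the posterior

Represent $x^0$ and $x$ by applying the quantile functions of $P$ and $Q$ to the coordinates of uniform vectors $u^0,u\in[0,1]^n$. The posterior becomes a measure $\Pi$ on $u$. Primes denote the objects built from $(P',Q')$ with the same $u^0$ and $W$.

**Lemma 1.** *For each $\delta>0$ there is $\delta'>0$ with the following property. If $W_1(P,P')\le\delta'$, then outside an event of negligible probability, $|x^0-x^{0\prime}|\le\delta\sqrt n$ and the following hold simultaneously for all $Q,Q'$ with $W_1(Q,Q')\le\delta'$:*

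1. $|\log Z_n(Q)-\log Z_n'(Q')|\le\delta n$.
2. *Outside a set of $\Pi'$-measure at most $e^{-n}$, we have $|x-x'|\le\delta\sqrt n$ and $d\Pi'/d\Pi\le e^{\delta n}$.*

*Proof.* Fix a small $\delta_1>0$ and a large $D$. The coordinates $(x_i-x_i')^2$ are independent under Lebesgue measure. They are bounded by $4K^2$ and have mean at most $2K\delta'$. By Chernoff's bound, the set $N=\{u:|x-x'|>\delta_1\sqrt n\}$ has Lebesgue measure at most $e^{-Dn}$ if $\delta'$ is small enough. The same holds for $u^0$.

Work on the event where $\|W\|\le3$ and $|x^0-x^{0\prime}|\le\delta_1\sqrt n$. There $|H|,|H'|\le Cn$ everywhere, and $|H-H'|\le C\delta_1n$ outside $N$, with $C$ depending only on $K$. Both posteriors give $N$ mass at most $e^{(2C-D)n}$. The claims follow by taking $D\ge2C+1$ and $\delta_1$ small. ∎

For $\mu\in\mathbb R$, let $\mathrm{KL}(\mu)$ be the Kullback–Leibler divergence of the law of $\mu x+\sqrt{|\mu|}z$, $x\sim P$, relative to that of $|\mu|y+\sqrt{|\mu|}z$, $y\sim Q$. It is continuous in $\mu$. For $\mu>0$ it vanishes only if $Q=P$, and for $\mu<0$ only if $Q=P^-$.

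**Lemma 2.** *Fix $P$, $Q$, $\delta>0$ and a closed set $\mathcal J\subset[-K^2,K^2]$. Outside an event of negligible $\mathbb P_P$-probability,*

$$\frac1n\log\int_{R_{01}\in\mathcal J}e^H\,dQ^{\otimes n}\le\max_{\mu\in\mathcal J}\{\Psi_P(|\mu|)-\mathrm{KL}(\mu)\}+\delta .$$

*Proof.* Fix $x^0$ and $\mu\in\mathcal J$, and put $\gamma=|\mu|$. We may assume that $S=\{x:|R_{01}-\mu|\le\eta\}$ has positive prior mass. On $S$,

$$H(x)\le\mu\,x^0\cdot x+\tfrac12x^TWx-\tfrac n4R_{11}^2-\tfrac n2(\mu^2-\eta^2).$$

Let $\phi(t)$ be the expected logarithm of the integral over $S$ of

$$\exp\Big\{\mu\,x^0\cdot x+\tfrac{\sqrt t}2x^TWx-\tfrac{tn}4R_{11}^2+\sqrt{(1-t)\gamma}\sum_iz_ix_i-\tfrac{(1-t)\gamma}2|x|^2\Big\},$$

where the $z_i$ are independent standard normal variables. Gaussian integration by parts gives

$$\phi'(t)=\tfrac n4\big(\gamma^2-\mathbb E\langle(R_{12}-\gamma)^2\rangle_t\big)\le\tfrac n4\gamma^2.$$

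Dropping the restriction to $S$ at $t=0$, we obtain

$$\mathbb E_W\log\int_Se^HdQ^{\otimes n}\le\sum_i\mathbb E_z\log\int e^{(\mu x_i^0+\sqrt\gamma z)y-\gamma y^2/2}dQ(y)-\frac{n\mu^2}4+\frac{n\eta^2}2 .$$

The right side has mean $n\{\Psi_P(\gamma)-\mathrm{KL}(\mu)+\eta^2/2\}$ and concentrates by Hoeffding's inequality. The logarithm on the left is $C\sqrt n$-Lipschitz in the standard Gaussian variables defining $W$, so it concentrates around its conditional mean. Finally, cover $\mathcal J$ by finitely many intervals of small radius $\eta$ centred in $\mathcal J$. ∎

**Lemma 3.** *Let $P$ satisfy (A1), and let the true and working priors $P_n,Q_n$ converge to $P$. Put $\mathcal T=\{(q,q,q)\}$ if $P\ne P^-$, and $\mathcal T=\{(e_1q,e_2q,e_1e_2q):e_1,e_2=\pm1\}$ otherwise. For each $\eta>0$, the probability that $(R_{01},R_{02},R_{12})$ is farther than $\eta$ from $\mathcal T$ is negligible.*

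*Proof.* First let $P_n=Q_n=P$. By (9) and Lemma 2, $|R_{01}|$ is close to $q$ outside an event of negligible probability. If $P\neq P^-$, the same holds for $R_{01}$ itself. By Bayes' rule, $x^0,x^1,x^2,\dots$ are exchangeable, so these statements hold for every $R_{ab}$ with $a\ne b$.

If $P$ is symmetric, so is the posterior. It remains to bound the probability $p$ that $R_{01},R_{02}>0>R_{12}$. Take two groups of $k$ replicas. By repeated use of Jensen's inequality, with probability at least $p^{k^2}$ all overlaps with $x^0$ are positive and all overlaps between the groups are negative.

Suppose in addition that all $|R_{ab}|$, $a\neq b$, are within $\eta'$ of $q$. The average $y$ of the $2k$ replicas then satisfies

$$|y|^2/n\le K^2/(2k)+\eta',\qquad x^0\cdot y/n\ge q-\eta'.$$

For large $k$ and small $\eta'$, this contradicts the Cauchy–Schwarz inequality. Thus $p^{k^2}$, and hence $p$, is negligible.

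For general $P_n,Q_n$, apply Lemma 1. Up to negligible terms, it moves the overlaps by $O(\delta)$ and multiplies probabilities for two replicas by at most $e^{2\delta n}$. Choose $\delta$ small compared with $\eta$ and with the exponent just obtained for $\eta/2$. ∎

**Lemma 4.** *If $P_n\to P$ in $\mathcal P$ and $\Phi(P)>0$, then $d(\tilde P,P)\to0$ in $\mathbb P_{P_n}$-probability.*

*Proof.* If $d(Q,P)>0$, the maximum in Lemma 2 over $[-K^2,K^2]$ is strictly smaller than $\Phi(P)$. Lemma 1 extends the resulting bound on $n^{-1}\log Z_n$ to a neighbourhood of $Q$ and to data from $P_n$. Finitely many such neighbourhoods cover $\{Q:d(Q,P)\ge\eta\}$. On the other hand, $n^{-1}\log Z_n(P)\to\Phi(P)$ in $\mathbb P_{P_n}$-probability, by (9) and Lemma 1. ∎

## 11. A central limit theorem for replicas

Throughout this section, $P$ satisfies (A1), the true and working priors $P_n,Q_n$ converge to $P$, and $g$ is continuous. If $P$ is symmetric, we assume that $Q_n$ is symmetric and $g$ is even.

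To fix the sign, multiply the posterior density by $\omega(R_{01})$ and renormalize. Here $\omega=1$ on $(0,\infty)$ and $\omega=e^{-n}$ elsewhere. Let $\nu$ denote expectation over $x^0$, $W$ and replicas from this measure. By Lemma 3,

$$\nu\big(|R_{01}-q|+|R_{12}-q|>\eta\big)\ \text{ is negligible for every }\eta>0. \tag{10}$$

For statistics that are even in each replica, this modification changes the conditional law by a negligible amount in expected total variation. Likewise, replacing $R_{01}$ inside $\omega$ by its version without the $n$-th coordinate has a negligible effect.

### 11.1. Centring constants

We need a misspecified version of the scalar model. Let $\varepsilon^0\sim P_n$ and $h=\mu\varepsilon^0+\sqrt\gamma z$. Given $(\varepsilon^0,h)$, let $\varepsilon^1,\varepsilon^2,\dots$ be independent with law proportional to $e^{hy-\gamma y^2/2}dQ_n(y)$. Denote the mean and variance of this law by $f$ and $V$, and the total expectation by $E_0$. Consider the equations

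$$\mu=E_0\,\varepsilon^0\varepsilon^1,\qquad\gamma=E_0\,\varepsilon^1\varepsilon^2. \tag{11}$$

When both priors equal $P$, the point $(q,q)$ is a solution. The $\mu$-derivatives of the right sides there are $E_0(\varepsilon^0)^2V=\alpha+\beta$ and $2E_0\varepsilon^0fV=2\beta$. By (4), both derivatives along $\mu=\gamma$ equal $\alpha$. The Jacobian is therefore

$$\begin{pmatrix}\alpha+\beta&-\beta\\2\beta&\alpha-2\beta\end{pmatrix}, \tag{12}$$

with eigenvalues

$$\alpha<1\qquad\text{and}\qquad\alpha-\beta<1. \tag{13}$$

The implicit function theorem gives solutions $(\mu_n,q_n)\to(q,q)$ of (11). From now on $E_0$ uses these values, and $r_n=E_0(\varepsilon^1)^2$.

The *basic statistics*, for $a,b\ge0$, are

$$G_a=\frac1n\sum_ig(x_i^a),\qquad R_{ab},\qquad A_{ab}=\frac{x^a\cdot Wx^b}n,\qquad B_{ab}=\frac{Wx^a\cdot Wx^b}n .$$

When $k$ replicas are in use, write $\sum^*_cy_c=y_1+\dots+y_k-ky_{k+1}$. Define

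$$\bar G_a=E_0g(\varepsilon^a),\qquad\bar R_{ab}=E_0\varepsilon^a\varepsilon^b,$$

$$\bar A_{ab}=\sum\nolimits_c^*\bar R_{ac}\bar R_{bc},\qquad\bar B_{ab}=\bar R_{ab}+\sum\nolimits_c^*\bar R_{ac}\bar A_{bc}.$$

These constants do not depend on the choice of $k\ge a,b$.

### 11.2. The limit theorem

**Proposition 1.** *Every basic statistic $Y$ satisfies $\nu(Y-\bar Y)^2=O(1/n)$. Every finite family of the variables $\sqrt n(Y-\bar Y)$ converges under $\nu$ to a centred Gaussian vector. Its covariance depends only on $P$ and $g$, and is continuous in $P$ on the set where (A1) holds.*

*Proof.* **Step 1: removing one coordinate.** Write $\varepsilon^a=x^a_n$ and $w=(W_{in})_{i<n}$. A superscript minus on a vector, matrix or statistic means that index $n$ is deleted, with the normalization by $n$ kept. Let $\nu_t$ be defined with the weight $\omega(R_{01}^-)$ and the Hamiltonian

$$\begin{aligned}H_t={}&H^-+\sqrt t\,\big(\varepsilon\,w\cdot x^-+\tfrac12W_{nn}\varepsilon^2\big)+t\Big(\varepsilon\varepsilon^0R_{01}^--\tfrac12\varepsilon^2R_{11}^-+\frac{(\varepsilon\varepsilon^0)^2}{2n}-\frac{\varepsilon^4}{4n}\Big)\\&+\sqrt{(1-t)q_n}\,z\varepsilon+(1-t)\big(\mu_n\varepsilon\varepsilon^0-\tfrac12q_n\varepsilon^2\big).\end{aligned}$$

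Then $\nu_1$ differs negligibly from $\nu$. Under $\nu_0$, the last coordinates follow the scalar model and are independent of $W^-$ and the other coordinates.

For an array $(y_{ab})$, put

$$\mathcal D(y_{ab})=\sum_{0\le a<b\le k}y_{ab}-k\sum_{a=0}^ky_{a,k+1}+\frac{k(k+1)}2\,y_{k+1,k+2}.$$

For a bounded function $U$ of $W^-,x^0,\dots,x^k$, Gaussian integration by parts gives

$$\frac d{dt}\nu_t(U)=\nu_t\Big[U\,\mathcal D\Big(\varepsilon^a\varepsilon^b(R^-_{ab}-\bar R_{ab})+\frac{(\varepsilon^a\varepsilon^b)^2}{2n}\Big)\Big]. \tag{14}$$

The terms with $a=b$ cancel against the non-Gaussian part of $H_t$. Since the second factor in (14) is bounded, Gronwall's inequality gives $\nu_t(U)\le C\nu_1(U)$ for $U\ge0$.

Let $\Lambda$ be the maximum of $|R_{ab}-\bar R_{ab}|$, $a\ne b$, over a sufficiently large fixed set of indices that includes $0$. Let $F$ be a continuous function of $\varepsilon^0,\dots,\varepsilon^k$, and put $F^\circ=F-E_0F$. Let $\varphi^-$ be a bounded function of $W^-$ and the first $n-1$ coordinates of $x^0,\dots,x^k$.

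Expand $\nu_t(F^\circ\varphi^-)$ to first order at $t=0$, where it vanishes, and bound its second derivative by applying (14) twice. One more use of (14) replaces $\nu_0$ by $\nu$ in the first derivative. This yields

$$\nu(F^\circ\varphi^-)=\nu\Big[\varphi^-\,\mathcal D\big(E_0[F^\circ\varepsilon^a\varepsilon^b]\,(R_{ab}-\bar R_{ab})\big)\Big]+O\big(\nu(|\varphi^-|\Lambda^2)+n^{-1}\big). \tag{15}$$

Put $Y_F^\circ=n^{-1}\sum_iF^\circ(x_i^0,\dots,x_i^k)$. If $\varphi$ is invariant under simultaneous permutations of the $n$ indices, then

$$\nu(Y_F^\circ\varphi)=\nu(F^\circ\varphi^-)+\nu\big(F^\circ(\varphi-\varphi^-)\big). \tag{16}$$

**Step 2: the linear system.** Let $m$ be the conditional mean of a replica given $(W,x^0)$. Let $\xi$ be the vector with coordinates

$$\frac{x^0\cdot m}n-\mu_n,\qquad\frac{|m|^2}n-q_n,$$

$$\pi_a=\frac{x^0\cdot(x^a-m)}n,\qquad\rho_a=\frac{m\cdot(x^a-m)}n,\qquad\rho_{ab}=\frac{(x^a-m)\cdot(x^b-m)}n,$$

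where $a,b\in\{1,\dots,k\}$ and $a<b$ in $\rho_{ab}$. These are the conditional means of $Y_F^\circ$, given $W,x^0,\dots,x^k$, for the respective choices

$$F=\varepsilon^0\varepsilon',\quad\varepsilon'\varepsilon'',\quad\varepsilon^0(\varepsilon^a-\varepsilon'),\quad\varepsilon''(\varepsilon^a-\varepsilon'),\quad(\varepsilon^a-\varepsilon')(\varepsilon^b-\varepsilon'').$$

Here primes denote two additional replicas. Conversely, the conditional mean of every $R_{ab}-\bar R_{ab}$, $a\ne b$, is a linear function of $\xi$.

Collect these functions $F$ in a vector $\mathbf F$. For $\varphi,\varphi^-$ involving only the first $k$ replicas, apply (15) and (16) with $k+2$ in place of $k$. We obtain a deterministic matrix $\mathbf L_n$ such that

$$\nu(\xi\varphi)=\mathbf L_n\,\nu(\xi\varphi^-)+\nu\big(\mathbf F^\circ(\varphi-\varphi^-)\big)+O\big(\nu(|\varphi^-|\Lambda^2)+n^{-1}\big). \tag{17}$$

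In the row of $\mathbf L_n$ belonging to $F$, the first two entries are $\partial_\mu E_0F$ and $\partial_\gamma E_0F$. The coefficients of $\pi_a$, $\rho_a$ and $\rho_{ab}$ are

$$E_0F^\circ\varepsilon^0\varepsilon^a,\qquad E_0F^\circ\varepsilon^a\Big(\sum_{1\le c\le k+2,\ c\ne a}\varepsilon^c-(k+2)f\Big),\qquad E_0F^\circ\varepsilon^a\varepsilon^b.$$

If $F$ changes sign when replica $a$ is exchanged with an additional replica, every variable not carrying the index $a$ has coefficient zero. Hence $\mathbf L_n$ is block triangular. Its diagonal blocks are the Jacobian of (11), the scalar $E_0V^2$ for each $\rho_{ab}$, and, for each pair $(\pi_a,\rho_a)$,

$$\begin{pmatrix}E_0(\varepsilon^0)^2V&-2E_0\varepsilon^0fV\\E_0\varepsilon^0fV&E_0(V^2-2f^2V)\end{pmatrix}\longrightarrow\begin{pmatrix}\alpha+\beta&-2\beta\\\beta&\alpha-2\beta\end{pmatrix}.$$

All limiting eigenvalues are among those in (13). Thus $(\mathrm{Id}-\mathbf L_n)^{-1}$ exists for large $n$ and converges.

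**Step 3: second moments.** In (17), take $\varphi=R_{01}-\mu_n$ and then $\varphi=R_{12}-q_n$, so that $|\varphi-\varphi^-|\le K^2/n$. Inverting the system gives

$$\nu\Lambda^2\le C/n+C\nu\Lambda^3 .$$

By (10), for every $\eta>0$ we have $\nu\Lambda^3\le\eta\,\nu\Lambda^2$ up to a negligible term. Hence $\nu\Lambda^2=O(1/n)$. Taking $\varphi=Y_F^\circ$ in (15) and (16) and using the Cauchy–Schwarz inequality now gives $\nu(Y_F^\circ)^2=O(1/n)$. This covers all $G_a$ and $R_{ab}$.

For a symmetric matrix $S$, let $\partial_S$ denote the derivative with respect to $W$ in direction $S$. Write $y\odot y'=yy'^T+y'y^T$. The identity $\mathbb E[\operatorname{tr}(WS)U]=(2/n)\mathbb E\partial_SU$ gives

$$\nu(A_{ab}\varphi)=\nu\Big(\varphi\sum\nolimits_c^*R_{ac}R_{bc}\Big)+n^{-2}\nu(\partial_{x^a\odot x^b}\varphi), \tag{18}$$

$$\nu(B_{ab}\varphi)=\nu\Big(\varphi\Big[\tfrac{n+1}nR_{ab}+\sum\nolimits_c^*R_{ac}A_{bc}\Big]\Big)+n^{-2}\nu(\partial_{x^a\odot Wx^b}\varphi). \tag{19}$$

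Either derivative, applied to a basic statistic, equals $n$ times a polynomial in basic statistics. All such polynomials have bounded moments, since $\|W\|$ does. Take $\varphi=A_{ab}-\bar A_{ab}$ in (18), and then $\varphi=B_{ab}-\bar B_{ab}$ in (19). In both cases

$$\nu\varphi^2\le Cn^{-1/2}(\nu\varphi^2)^{1/2}+C/n,$$

which proves the first claim.

**Step 4: characteristic functions.** Let $X$ be a fixed linear combination of the variables $\sqrt n(Y-\bar Y)$. Put $\varphi=e^{i\lambda X}$ and $\varphi^-=e^{i\lambda X^-}$. All errors below are uniform for bounded $\lambda$.

The variable $\chi=\sqrt n(X-X^-)$ is a polynomial in $\varepsilon^a$, $g(\varepsilon^a)$, $W_{nn}$, $|w|^2$ and the fields $w\cdot y$, where $y=x^{a-}$ or $y=W^-x^{a-}$. In every $L^p$, we have $W_{nn}\to0$ and $|w|^2\to1$.

The fields can be removed one at a time by integration by parts in $w$. This replaces $w\cdot y$ by $\sum^*_c\varepsilon^c\,y\cdot x^{c-}/n$, and adds terms in which a pair of fields is replaced by $y\cdot y'/n$. Each of these inner products differs from a basic statistic by $O((1+\|W\|)^2n^{-1/2})$. It follows that $\chi$ has bounded moments.

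By Step 3, the inner products may be replaced by their centring constants. By (15), the remaining function of the last coordinates may then be replaced by its $E_0$-mean. Since $\sqrt n(\varphi-\varphi^-)=i\lambda\chi\varphi^-+O(\chi^2/\sqrt n)$, there is a real constant $c_F$ such that

$$\sqrt n\,\nu\big(F^\circ(\varphi-\varphi^-)\big)=i\lambda c_F\,\nu(\varphi)+o(1).$$

Step 3 also gives $\sqrt n\,\nu(\xi(\varphi-\varphi^-))\to0$ and $\sqrt n\,\nu\Lambda^2\to0$. Solving (17), we obtain a constant $c_Y$ with

$$\sqrt n\,\nu\big((Y-\bar Y)\varphi\big)=i\lambda c_Y\,\nu(\varphi)+o(1) \tag{20}$$

for each $Y=R_{ab}$, $a\ne b$. Equations (15) and (16) extend (20) to $G_a$ and $R_{aa}$. Equations (18) and (19) extend it in turn to $A_{ab}$ and $B_{ab}$. Here we linearize the products, with an error $O(1/n)$ in $L^1$, and replace the polynomials in the derivative terms by their limits.

Summing (20) gives $\nu(Xe^{i\lambda X})=i\lambda c\,\nu(e^{i\lambda X})+o(1)$ for a constant $c$. This is a differential equation for the characteristic function, and it implies $\nu(e^{i\lambda X})\to e^{-c\lambda^2/2}$.

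The constant $c$ is a rational function of finitely many moments of the limiting scalar model. Its denominator is a product of powers of $1-\alpha$ and $1-\alpha+\beta$. This proves the last claim. ∎

**Corollary 2.** *Put $\theta_n=\theta(P_n)$ and*

$$\bar s_1=\mu_n^2-q_n^2,\qquad\bar s_2=\mu_n^2(\theta_n-2q_n)+q_n^2(2q_n-r_n). \tag{21}$$

*Under $\mathbb P_{P_n}$, with working prior $Q_n$, the vector*

$$\sqrt n\,\big(\langle G_1\rangle_{Q_n}-\bar G_1,\ \hat r-r_n,\ \hat q-q_n,\ \hat s_1-\bar s_1,\ \hat s_2-\bar s_2\big)$$

*has a centred Gaussian limit, jointly with the same statistics evaluated at finitely many replicas. The covariance depends only on $P$ and $g$, and is continuous in $P$.*

*Proof.* The statistics averaged in $\hat s_1$ and $\hat s_2$ are $R_{01}^2+A_{11}-R_{11}^2$ and

$$R_{01}^2R_{00}+B_{11}+R_{11}^3+2R_{01}A_{01}-2R_{11}R_{01}^2-2R_{11}A_{11}-R_{11}.$$

The centring constants are

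$$\bar A_{01}=\mu_n(r_n-q_n),\qquad\bar A_{11}=r_n^2-q_n^2,\qquad\bar A_{12}=2q_n(r_n-q_n),$$

and $\bar B_{11}=r_n+r_n\bar A_{11}-q_n\bar A_{12}$. Substitution gives (21).

Both polynomials can be linearized with an error $O(1/n)$ in $L^1$, and $|R_{12}|$ can be replaced by $R_{12}$ under $\nu$. The conditional mean of $\sqrt n(Y-\bar Y)$ differs from its average over $k$ disjoint sets of replicas by $O(k^{-1/2})$ in $L^2$. Apply Proposition 1 and let $k\to\infty$. The limiting covariance of two conditional means is that of copies built on disjoint replicas, so it is continuous in $P$. Finally, all five statistics are even in each replica, so the weight $\omega$ may be removed. ∎

## 12. Proofs for Section 7: Local asymptotic normality

*Proof of Theorem 1.* **The expansion.** Let $S(x)$ be the statistic whose posterior mean is $\Delta_n$. Suppose first that the unscaled latent vector $u$ is observed together with $M$. The likelihood ratio $L_n^c$ of these complete data is explicit. Under $P$, we have $u=x^0$ and

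$$\log L_n^c=S(x^0)-J/2+o_P(1),\qquad S(x^0)\rightsquigarrow\mathcal N(0,J),\qquad J=\int g^2dP+2\tau^2\theta^2 .$$

Since $L_n^c$ and its limit both have mean one, $L_n^c$ is uniformly integrable. The likelihood ratio of $M$ is $\mathbb E(L_n^c\mid M)$.

Apply Corollary 2 with $P_n=Q_n=P$. The variables $S(x^1),S(x^2),\dots$ have an exchangeable centred Gaussian limit with variance $J$. Call their common limiting covariance $I$. Approximating $\Delta_n$ by averages of replicas, as above, shows that

$$\big(\Delta_n,\ S(x^1)-\Delta_n,\ S(x^2)-\Delta_n\big)\rightsquigarrow\mathcal N\big(0,\operatorname{diag}(I,J-I,J-I)\big).$$

Thus, for bounded continuous $\phi$, the first two moments of $\langle\phi(S-\Delta_n)\rangle_P$ converge to those of the constant $\mathbb E\phi(\sqrt{J-I}\,z)$. In other words, the conditional law of $S(x^0)-\Delta_n$ given $M$ converges in probability to $\mathcal N(0,J-I)$. Truncating the exponential and using uniform integrability, we get

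$$\mathbb E(L_n^c\mid M)=\exp\{\Delta_n+(J-I)/2-J/2\}+o_P(1).$$

As $\Delta_n$ is tight, this is the claimed expansion.

**The information.** By Le Cam's third lemma, $\Delta_n\rightsquigarrow\mathcal N(I,I)$ under $P_{1/\sqrt n}$. Compare this with Corollary 2 for $P_n=P_{1/\sqrt n}$ and $Q_n=P$. It follows that $I$ is the derivative at $t=0$ of $\bar G_1+\tau\bar s_1$, computed with true prior $P_t$ and working prior $P$. The corresponding solution $(\mu(t),\gamma(t))$ of (11) is differentiable by the implicit function theorem.

In that scalar model, put

$$\ell_0^\gamma=hf-\gamma(V+f^2),\qquad\ell^\gamma=E_0[g(\varepsilon^1)\mid h]+\tau\ell_0^\gamma .$$

Integration by parts in $z$ gives $E_0\ell_0^\gamma=\mu E_0\varepsilon^0f-\gamma E_0f^2$. At a solution of (11), we therefore have

$$E_0\ell_0^\gamma=\mu^2-\gamma^2,\qquad E_0\ell^\gamma=\bar G_1+\tau\bar s_1. \tag{22}$$

Both expectations vanish whenever $t=0$ and $\mu=\gamma$. At $(t,\mu,\gamma)=(0,q,q)$, the law of $h$ has score $\ell$ for $t$ and score $\ell_0/q$ for $\mu$. With $\kappa=\mu'(0)-\gamma'(0)$, differentiation of (22) gives

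$$\mathbb E\ell\ell_0+\frac\kappa q\,\mathbb E\ell_0^2=2q\kappa,\qquad I=\mathbb E\ell^2+\frac\kappa q\,\mathbb E\ell\ell_0 .$$

Eliminating $\kappa$, which is possible by (5), yields (6). ∎

## 13. Proofs for Section 8: The de-biased posterior mean

Let $\mathcal H$ be the Hilbert space of centred square-integrable functions of $h$, restricted to even functions if $P$ is symmetric. By (6), $I=\mathbb E[\ell\,\mathcal I\ell]$, where

$$\mathcal I=\mathrm{Id}+\frac{\ell_0\otimes\ell_0}{2q^2-\mathbb E\ell_0^2},\qquad\mathcal I^{-1}=\mathrm{Id}-\frac{\ell_0\otimes\ell_0}{2q^2}.$$

Put $\psi=h^2/q^2-1/q-\theta$. Since $\mathbb E(\psi\mid x)=x^2-\theta$, the derivative of $\theta(P_t)$ at zero is $\mathbb E\psi\ell$. In particular, $\mathbb E\psi\ell_0=2\theta$. Hence $\mathcal I^{-1}\psi=\psi-\theta\ell_0/q^2$, and

$$\mathbb E[\psi\,\mathcal I^{-1}\psi]=\operatorname{var}_P(x^2)+\frac{4\theta}q+\frac2{q^2}-\frac{2\theta^2}{q^2}=\sigma^2(P). \tag{23}$$

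*Proof of Theorem 2.* By Theorem 1, each path with $\ell\ne0$ is a locally asymptotically normal family. Hájek's convolution and local minimax theorems (Ibragimov and Has'minskii, 1981, Theorems II.9.1 and II.12.1) give both assertions with variance $(\mathbb E\psi\ell)^2/\mathbb E[\ell\,\mathcal I\ell]$. By (23), the supremum of this ratio over $\mathcal H$ is $\sigma^2(P)$.

It remains to show that the functions $\mathbb E[g(x)\mid h]$ are dense in $\mathcal H$. Suppose that $\phi\in\mathcal H$ is orthogonal to all of them. Then $x\mapsto\mathbb E\phi(qx+\sqrt qz)$ vanishes $P$-almost everywhere. This function is entire, by the Cauchy–Schwarz inequality and the bound $p_h(y)\ge c\,e^{-y^2/(2q)-K|y|}$. The support of $P$ has an accumulation point, so the function vanishes identically. Completeness of the Gaussian location family gives $\phi=0$.

The minimax assertion follows by taking the supremum over $g$. The convolution assertion passes to the limit by Lévy's continuity theorem. ∎

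*Proof of Theorem 3.* **Deterministic working priors.** Let $Q_n\to P$ in $\mathcal P$. By (21),

$$r_n+\frac{\bar s_2+(2q_n-r_n)\bar s_1}{q_n^2+\bar s_1}=r_n+\frac{\mu_n^2(\theta_n-r_n)}{\mu_n^2}=\theta_n .$$

This identity is exact, whatever the rate at which $Q_n$ converges. Corollary 2 and the delta method give

$$\sqrt n\,(T(Q_n)-\theta_n)\rightsquigarrow\mathcal N(0,\Gamma(P)), \tag{24}$$

where $\Gamma$ is continuous in $P$. Since $\bar s_1,\bar s_2\to0$, the number $\Gamma(P)$ is the limiting variance of

$$\sqrt n\,\Big(\hat r-\theta+\frac{(2q-\theta)\hat s_1+\hat s_2}{q^2}\Big) \tag{25}$$

when both priors equal $P$.

**The variance.** We show that $\Gamma(P)=\sigma^2(P)$. Both sides are continuous in $P$, and (A1) is open. After enlarging $K$, we may therefore replace $P$ by its convolution with a narrow rescaling of the kernel proportional to $(1-x^2)_+^6$. Then $P$ has a compactly supported $C^2$ density $p$, and $p'/p$ and $p''/p$ belong to $L^2(P)$.

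We have $\nabla H=(M-xx^T/n)x$ and $\sum_i\partial_i^2H=\operatorname{tr}M-(1+2/n)|x|^2$. Integration by parts in the posterior gives

$$\Big\langle-\sum_i\frac{(xp)'}p(x_i)\Big\rangle_P=\langle x\cdot\nabla H\rangle_P=n\hat s_1,$$

$$\Big\langle\sum_i\frac{p''}p(x_i)\Big\rangle_P=\Big\langle|\nabla H|^2+\sum_i\partial_i^2H\Big\rangle_P=n\hat s_2+O_P(1).$$

Thus (25) equals $\Delta_n+o_P(1)$ for $\tau=0$ and

$$g=x^2-\theta-\frac{2q-\theta}{q^2}\,\frac{(xp)'}p+\frac1{q^2}\,\frac{p''}p .$$

The limit $\Delta_n\rightsquigarrow\mathcal N(0,I)$ extends to this $g$ by approximation with continuous functions, because $\mathbb E\Delta_n^2\le\int g^2dP$ for every centred $g$.

The same integration by parts in the scalar model gives

$$\mathbb E[-(xp)'/p\mid h]=\ell_0,\qquad\mathbb E[p''/p\mid h]=\mathbb E[(h-qx)^2\mid h]-q.$$

Consequently $\mathbb E[g\mid h]=\psi-\theta\ell_0/q^2=\mathcal I^{-1}\psi$. By (23), $\Gamma(P)=I=\sigma^2(P)$.

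**The estimated prior.** The sets $\mathcal P_j=\{P\in\mathcal P:\Phi(P)\ge1/j\}$ are compact. By Lemma 4,

$$e_{n,j}:=\sup_{P\in\mathcal P_j}\mathbb E_P\,d(\tilde P,P)\to0\qquad\text{for each }j.$$

A diagonal argument gives $\delta_n\to0$ such that $e_{n,j}=o(\delta_n)$ for every $j$. Let $\eta_n\to0$ so slowly that the size $N_n$ of the net satisfies $N_n\delta_n\le\eta_n$ for large $n$.

Let $Q_n(\zeta)$ be the result of applying the rounding rule to $P_n$ instead of $\tilde P$. The two results can differ only if $\zeta\eta_n$ lies between $d(\tilde P,Q)$ and $d(P_n,Q)$ for some point $Q$ of the net. Since $\Phi(P)>0$, the sequence $P_n$ eventually lies in one $\mathcal P_j$. Therefore

$$\mathbb P\big(\hat Q\ne Q_n(\zeta)\big)\le N_ne_{n,j}/\eta_n\to0 .$$

For each fixed $\zeta$, the sequence $Q_n(\zeta)$ is deterministic. After reflections, which do not change $T$, it converges to $P$. Apply (24) and integrate over $\zeta$. ∎

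*Proof of Corollary 1.* The formula follows from (2), (3) and the identity

$$(\theta-v)^2-(1-v^2)(\theta^2-1)=(1-\theta v)^2 .$$

The best estimator of $x$ that is proportional to $h$ has risk $\theta/(1+\theta q)$. It is unbounded, so it differs from $f$. Hence $v<\theta/(1+\theta q)$. With $q=\theta-v>0$, this is equivalent to $\theta v<1$. ∎

*Proof of Theorem 4.* Take $g=0$ and $\tau=1$ in Theorem 1. Then $1/I=1/\mathbb E\ell_0^2-1/(2q^2)$, and the derivative of $\theta$ is $2\theta$. Hájek's theorems and (5) give the lower bounds.

For the upper bound, let $\Delta_n(t)$ and $I(t)$ be the normalized score and the information at $P_t$. The function $I(t)$ is continuous near zero. The proof of the expansion in Theorem 1 remains valid with a base distribution $P_{t_n}$, $t_n\to0$, and with bounded local parameters, because Corollary 2 holds along sequences. Comparing the expansions at $0$ and at $u_n/\sqrt n$ gives, for bounded $u_n$,

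$$\Delta_n(u_n/\sqrt n)=\Delta_n(0)-u_nI+o_P(1).$$

Theorem 3 provides a $\sqrt n$-consistent estimator of $t$. Round it to a point $\bar t$ of $n^{-1/2}\mathbb Z$, and form Le Cam's one-step estimator

$$\hat t=\bar t+\frac{\Delta_n(\bar t)}{\sqrt n\,I(\bar t)}.$$

Since $\sqrt n\,\bar t$ is tight and integer valued, $\sqrt n\,\hat t=\Delta_n(0)/I+o_P(1)$. By the delta method and Le Cam's third lemma, $\theta(P_{\hat t})$ is regular with asymptotic variance $4\theta^2/I=\sigma_0^2(P)$. ∎
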